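\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\Chain}{\mathsf{Chain}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\BestMatch}{\mathsf{BestMatch}}
\newcommand{\Otild}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\para}[1]{\paragraph{#1}}

\title{A Deterministic $O(n^{2/3})$-Approximation for\\ Longest Common Subsequence in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
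Given two sequences of total length $n$ whose Longest Common Subsequence (LCS) has length $\ell$, we find a common subsequence of length at least $\ell^{1/3}$ deterministically in $O(n\log n)$ time.
This is an $O(n^{2/3})$-approximation, and it improves on the $O(n^{3/4}\log n)$ ratio of Boneh, Golan and Kraus.
The algorithm keeps $O(n)$ matching pairs of positions, chosen for each symbol separately, and we prove that its ratio is optimal up to a constant factor among deterministic algorithms of this kind.
We also show that any deterministic near-linear time algorithm with an exponent below $2/3$ would solve a batched approximate closest pair problem in near-linear time.
\end{abstract}

\section{Introduction}

A longest common subsequence $\LCS(x,y)$ of two sequences with $n=|x|+|y|$ can be found in $O(n^2)$ time by dynamic programming~\cite{WF74}.
Under the Strong Exponential Time Hypothesis the exponent $2$ cannot be lowered~\cite{ABV15,BK15}, so it is natural to ask how long a common subsequence can be found in near-linear time.
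We study this question for unrestricted alphabets.
An \emph{$X$-approximation} is a common subsequence of length at least $|\LCS(x,y)|/X$, and $\Otild(\cdot)$ hides factors polylogarithmic in $n$.

Most of the progress has used randomness.
A folklore sampling argument gives an $O(\sqrt n)$-approximation in $\Otild(n)$ time.
Hajiaghayi, Seddighin, Seddighin and Sun~\cite{HSSS19} lowered the ratio to $O(n^{0.497956})$, and Bringmann, Cohen-Addad and Das~\cite{BCD23} lowered it to $\Otild(n^{0.4})$.
Nosatzki~\cite{Nos21} estimates the length of the LCS within a factor of $n^{o(1)}$ in linear time.
At the other end of the range, Mao and Rubinstein~\cite{MR26} recently gave a randomized approximation scheme that beats quadratic time by a quasi-polynomial factor.

Deterministic algorithms face known barriers.
Extending work of Abboud and Rubinstein~\cite{AR18}, Chen, Goldwasser, Lyu, Rothblum and Rubinstein~\cite{CGLRR19} showed that a deterministic $2^{o(\log n/(\log\log n)^2)}$-approximation in truly subquadratic time would imply new circuit lower bounds.
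This leaves room for polynomial ratios.
The first sublinear ratio in deterministic near-linear time was obtained by Boneh, Golan and Kraus~\cite{BGK25}.
They achieve $O(n^{3/4}\log n)$ by repeatedly peeling off long decreasing subsequences with a dynamic data structure.
To our knowledge, theirs is the best previous bound.
We improve it with a single computation of a longest increasing subsequence.

\begin{theorem}\label{thm:main}
Given sequences $x$ and $y$ with $n=|x|+|y|$, one can deterministically compute in $O(n\log n)$ time a common subsequence $L$ with $|L|\ge|\LCS(x,y)|^{1/3}$.
In particular, $L$ is an $(n/2)^{2/3}$-approximation.
\end{theorem}

More time buys a better ratio.

\begin{theorem}\label{thm:tradeoff}
For every integer $1\le D\le n$, a $2\lceil n/D\rceil^{2/3}$-approximation can be computed deterministically in $O(nD\log n)$ time.
\end{theorem}

The obvious next target is the folklore ratio $O(\sqrt n)$.
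We give two results against it.
Our algorithms and the folklore one share a form: they keep a few of the pairs $(i,j)$ with $x_i=y_j$, deciding for each symbol separately, and then solve the problem exactly on the pairs that were kept.
Formally, a \emph{local rule of density $D$} is a function that receives $|x|$, $|y|$, a symbol, and the sets $I$ and $J$ of positions of that symbol in $x$ and in $y$.
It returns at most $D(|I|+|J|)$ pairs from $I\times J$.
We place no limit on the time needed to evaluate it.
Theorems~\ref{thm:main} and~\ref{thm:tradeoff} use local rules of density $1$ and $D$, respectively, and both ratios are tight.

\begin{theorem}\label{thm:local}
There is a constant $c>0$ with the following property.
For all integers $n$ and $1\le D\le cn^{1/4}$ and every deterministic local rule of density $D$, there are sequences $x,y$ with $|x|+|y|=n$ and $|\LCS(x,y)|=\Omega(n)$ such that every common subsequence formed by kept pairs has length $O(D^{2/3}n^{1/3})$.
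Hence the best ratio of such a rule is $\Theta((n/D)^{2/3})$.
\end{theorem}

A randomized local rule of density $1$ achieves ratio $\sqrt n$ in expectation (Remark~\ref{rem:random}), so in this model randomness provably changes the exponent.

The exponent $2/3$ also appears as a threshold for unrestricted algorithms.
Consider a large batch of bichromatic closest pair instances in Hamming space.
The task is to tell whether all pairs in all instances are very far apart, or many instances contain a very close pair.
We call this problem \emph{$\eps$-Batch Closest Pair} (Definition~\ref{def:bcp}).

\begin{theorem}\label{thm:reduction}
Fix $0<\gamma\le 2/3$ and let $\eps=\gamma/12$.
Suppose that an $O(n^{2/3-\gamma})$-approximation of the LCS can be computed deterministically in time $\mathcal T(n)$.
Then $\eps$-Batch Closest Pair on $N$ points can be solved deterministically in time $\mathcal T(N)+\Otild(N)$.
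\end{theorem}

We know of no deterministic $N^{1+o(1)}$-time algorithm for this problem, for any fixed $\eps>0$.
However, we do not derive its hardness from a standard conjecture.
Theorem~\ref{thm:reduction} is therefore only evidence, and the optimality of $2/3$ among all deterministic near-linear time algorithms remains open.

\para{Techniques and earlier ideas.}
Solving the LCS problem as an increasing subsequence problem on matching pairs goes back to Hunt and Szymanski~\cite{HS77}.
Ordering symbols by first occurrence and applying an Erd\H{o}s--Szekeres argument is the starting point of~\cite{BGK25}.
Our key lemma labels each pair of an optimal solution by three chain lengths, in the manner of Seidenberg's proof of the Erd\H{o}s--Szekeres theorem~\cite{Sei59}.
It is a relative of the lemma of Beame and Huynh-Ngoc~\cite{BH08} that among any three permutations of $k$ symbols, two have a common subsequence of length at least $k^{1/3}$.
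Bukh and Zhou~\cite{BZ16} extended that lemma to repeated symbols by pairing occurrences of equal rank.
What we add is a spanning tree on the occurrences of each symbol, in which every matching pair is joined by a path of length at most three, chosen so that repeated symbols cost nothing.
Both negative results use a family of permutations from~\cite{BZ16}, which refines one of Beame, Blais and Huynh-Ngoc~\cite{BBH09}.

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:warmup} proves the key lemma and derives an $n^{3/4}$-approximation from it.
Sections~\ref{sec:main} and~\ref{sec:tradeoff} prove Theorems~\ref{thm:main} and~\ref{thm:tradeoff}, and Sections~\ref{sec:local} and~\ref{sec:reduction} prove Theorems~\ref{thm:local} and~\ref{thm:reduction}.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and assume that two symbols can be compared in constant time.
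For a symbol $\sigma$, let $I_\sigma=\{i\mid x_i=\sigma\}$ and $J_\sigma=\{j\mid y_j=\sigma\}$.
Sorting produces all of these sets, each in increasing order, in $O(n\log n)$ time.
As in~\cite{RS20,BGK25}, $\BestMatch(x,y)$ denotes a longest common subsequence that uses only one symbol.
Its length is $\max_\sigma\min(|I_\sigma|,|J_\sigma|)$.

\para{Matches and chains.}
A \emph{match} is a pair $(i,j)$ with $x_i=y_j$, and its \emph{symbol} is $x_i$.
We write $(i,j)\prec(i',j')$ if $i<i'$ and $j<j'$.
A \emph{chain} is a set of matches that is totally ordered by $\prec$.
The symbols of a chain, read in order, form a common subsequence of $x$ and $y$, and every common subsequence arises in this way.
For a set $M$ of matches, $\Chain(M)$ denotes some longest chain contained in $M$.

\begin{lemma}[\cite{HS77,Fre75}]\label{lem:chain}
Given a set $M$ of matches, $\Chain(M)$ can be computed in $O(|M|\log n)$ time.
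\end{lemma}

Indeed, sort $M$ by increasing first coordinate, breaking ties by decreasing second coordinate.
The chains are then exactly the strictly increasing subsequences of the list of second coordinates.

We often cut $x$ and $y$ into consecutive \emph{blocks}.
A \emph{cell} is a pair consisting of a block of $x$ and a block of $y$, and each match lies in one cell.
Both block indices are nondecreasing along a chain, which gives the following.

\begin{observation}\label{obs:grid}
If $x$ is cut into $a$ blocks and $y$ into $b$ blocks, then a chain meets at most $a+b-1$ cells.
\end{observation}

\para{Permutations with short common subsequences.}
The next lemma is needed only in Sections~\ref{sec:local} and~\ref{sec:reduction}.
The construction is due to Bukh and Zhou, and Appendix~\ref{app:perm} contains a short proof.

\begin{lemma}[\cite{BZ16}]\label{lem:perm}
For every prime $p$ there are permutations $\pi_0,\dots,\pi_{p-1}$ of $\F_p^3$ such that $|\LCS(\pi_i,\pi_j)|\le 4p$ for all $i\ne j$.
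Two elements can be compared in $\pi_i$ with $O(1)$ arithmetic operations.
\end{lemma}

\section{Warm-up Algorithm}\label{sec:warmup}

Algorithm~\ref{alg:warmup} keeps every match that involves the first occurrence of its symbol in $x$ or in $y$.
We show that this already gives an $n^{3/4}$-approximation.

\begin{algorithm}[H]
\caption{Star-$\LCS(x,y)$}\label{alg:warmup}
$M\gets\emptyset$\;
\ForEach{symbol $\sigma$ that occurs in both $x$ and $y$}{
  $M\gets M\cup(I_\sigma\times\{\min J_\sigma\})\cup(\{\min I_\sigma\}\times J_\sigma)$\;
}
\Return the longer of $\BestMatch(x,y)$ and the sequence spelled by $\Chain(M)$\;
\end{algorithm}

\para{Running time and correctness.}
A symbol $\sigma$ contributes at most $|I_\sigma|+|J_\sigma|$ matches, so $|M|\le n$.
By Lemma~\ref{lem:chain} the running time is $O(n\log n)$.
Both candidates are common subsequences.

\para{Approximation ratio.}
View the matches as edges between positions of $x$ and positions of $y$.
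We replace each edge of an optimal solution by a walk of three kept edges.
If $M$ has no long chain, then many edges of the solution have their order reversed by each of the three steps.
An odd number of reversals cannot preserve the order, and this gives a contradiction.

\begin{definition}[Detours]
A \emph{detour} in $M$ for a match $(i,j)$ is a pair $(u,v)$ such that $(u,j)$, $(u,v)$ and $(i,v)$ all belong to $M$.
Suppose that each match $w$ of a chain $W$ is assigned a detour $(u_w,v_w)$.
The assignment is \emph{separated} if, whenever $w\prec w'$ are matches of $W$ with the same symbol, we have $u_w<u_{w'}$ or $v_w<v_{w'}$.
\end{definition}

The three matches of a detour need not be distinct.
They all have the same symbol as $(i,j)$.

\begin{lemma}\label{lem:detour}
If a chain $W$ has a separated assignment of detours in $M$, then $|W|\le|\Chain(M)|^3$.
\end{lemma}

\begin{proof}
Let $t=|\Chain(M)|$.
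For $e\in M$, let $\lambda(e)\in[t]$ be the length of a longest chain in $M$ that ends at $e$.
If $e\prec e'$, then $\lambda(e)<\lambda(e')$.
Give a match $(i,j)\in W$ with detour $(u,v)$ the label
\[
  \bigl(\lambda(u,j),\ \lambda(i,v),\ \lambda(u,v)\bigr)\in[t]^3 .
\]
It suffices to show that the labels are distinct.

Suppose that $(i,j)\prec(i',j')$ have the same label, and let $(u,v)$ and $(u',v')$ be their detours.
Since $j<j'$ and $\lambda(u,j)=\lambda(u',j')$, we have $u\ge u'$.
Since $i<i'$ and $\lambda(i,v)=\lambda(i',v')$, we have $v\ge v'$.
The assignment is separated, so the two matches have different symbols.
Thus $x_u\ne x_{u'}$ and $y_v\ne y_{v'}$, and both inequalities are strict.
This means that $(u',v')\prec(u,v)$, so $\lambda(u',v')<\lambda(u,v)$, a contradiction.
\end{proof}

Let $t$ be the length of the output of Algorithm~\ref{alg:warmup}, and let $W$ be a chain of length $|\LCS(x,y)|\ge1$.
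No symbol appears in $W$ more than $|\BestMatch(x,y)|\le t$ times.
Hence $W$ contains a chain $W'$ with distinct symbols and $|W'|\ge|W|/t$.
Assign the detour $(\min I_\sigma,\min J_\sigma)$ to the match of $W'$ with symbol $\sigma$.
This assignment is vacuously separated, so $|W'|\le t^3$ by Lemma~\ref{lem:detour}.
We get $|W|\le t^4$, and the ratio is $|W|/t\le|W|^{3/4}\le n^{3/4}$.

\section{Better Algorithm -- Proof of Theorem~\ref{thm:main}}\label{sec:main}

The warm-up loses a factor of $t$ because all matches of a symbol share one detour.
We avoid this loss by replacing one of the two stars with a diagonal.

\begin{definition}[$\Tree(I,J)$]
For nonempty sets $I=\{i_1<\dots<i_a\}$ and $J=\{j_1<\dots<j_b\}$, let
\[
  \Tree(I,J)=\{(i_k,j_k)\mid k\le\min(a,b)\}\ \cup\
  \begin{cases}
    I\times\{j_1\} & \text{if } a\ge b,\\
    \{i_1\}\times J & \text{if } a<b.
  \end{cases}
\]
We call the first part the \emph{diagonal} and the second the \emph{star}.
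If $I$ or $J$ is empty, then so is $\Tree(I,J)$.
\end{definition}

\begin{algorithm}[H]
\caption{Tree-$\LCS(x,y)$}\label{alg:main}
$M\gets\bigcup_\sigma\Tree(I_\sigma,J_\sigma)$\;
\Return the sequence spelled by $\Chain(M)$\;
\end{algorithm}

\para{Running time and correctness.}
We have $|\Tree(I,J)|\le\min(|I|,|J|)+\max(|I|,|J|)=|I|+|J|$, so $|M|\le n$.
Building $M$ and applying Lemma~\ref{lem:chain} takes $O(n\log n)$ time.
The output is spelled by a chain, so it is a common subsequence.

\para{Approximation ratio.}
The diagonal gives different copies of a symbol different detours, in the right order.

\begin{lemma}\label{lem:tree}
Let $I\subseteq I_\sigma$ and $J\subseteq J_\sigma$.
Each $w\in I\times J$ can be assigned a detour $(u_w,v_w)$ in $\Tree(I,J)$ so that $w\prec w'$ implies $u_w<u_{w'}$ or $v_w<v_{w'}$.
\end{lemma}

\begin{proof}
Use the notation of the definition, and let $w=(i_k,j_l)$.

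If $a\ge b$, assign $(u_w,v_w)=(i_l,j_1)$.
This is a detour, because $(i_l,j_l)$ is on the diagonal, while $(i_l,j_1)$ and $(i_k,j_1)$ are in the star.
Here $u_w$ is strictly increasing in $l$.

If $a<b$, assign $(u_w,v_w)=(i_1,j_k)$.
This is a detour, because $(i_1,j_l)$ and $(i_1,j_k)$ are in the star, while $(i_k,j_k)$ is on the diagonal.
Here $v_w$ is strictly increasing in $k$.

Since $w\prec w'$ makes both $k$ and $l$ increase, the lemma follows.
\end{proof}

Let $W$ be a chain of length $|\LCS(x,y)|$.
Applying Lemma~\ref{lem:tree} to $(I_\sigma,J_\sigma)$ for every $\sigma$ gives a separated assignment of detours in $M$ for all of $W$.
By Lemma~\ref{lem:detour}, $|\Chain(M)|\ge|W|^{1/3}$.
As $|W|\le\min(|x|,|y|)\le n/2$, the ratio is at most $|W|^{2/3}\le(n/2)^{2/3}$.
This proves Theorem~\ref{thm:main}.

\section{Trading Time for Accuracy -- Proof of Theorem~\ref{thm:tradeoff}}\label{sec:tradeoff}

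Algorithm~\ref{alg:tradeoff} builds the trees separately in each cell of a grid.

\begin{algorithm}[H]
\caption{Grid-$\LCS(x,y,D)$}\label{alg:tradeoff}
$\Delta\gets\lceil n/D\rceil$, $M\gets\emptyset$\;
cut $x$ and $y$ into blocks of $\Delta$ positions (the last block of each may be shorter)\;
\ForEach{symbol $\sigma$, block $P$ of $x$ meeting $I_\sigma$, and block $Q$ of $y$ meeting $J_\sigma$}{
  $M\gets M\cup\Tree(I_\sigma\cap P,\,J_\sigma\cap Q)$\;
}
\Return the sequence spelled by $\Chain(M)$\;
\end{algorithm}

\para{Running time and correctness.}
Each sequence has at most $D$ blocks, so each position takes part in at most $D$ trees.
A symbol $\sigma$ therefore contributes at most $D(|I_\sigma|+|J_\sigma|)$ matches, which makes the selection a local rule of density $D$.
In particular $|M|\le nD$, and the running time is $O(nD\log n)$.
The output is again spelled by a chain.

\para{Approximation ratio.}
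Let $W$ be a chain of length $|\LCS(x,y)|$.
Give each match of $W$ the detour that Lemma~\ref{lem:tree} provides in its own cell.
This assignment is separated.
To see this, let $w\prec w'$ have the same symbol.
If they lie in the same cell, Lemma~\ref{lem:tree} applies.
Otherwise $w'$ lies in a later block of $x$ or in a later block of $y$, which gives $u_w<u_{w'}$ or $v_w<v_{w'}$, respectively.

Cut $W$ into consecutive pieces $W_1,W_2,\dots$ of exactly $\Delta$ matches, except that the last may be shorter.
Let $M_k$ consist of the matches of $M$ in the cells met by $W_k$.
The detours of $W_k$ are detours in $M_k$, so Lemma~\ref{lem:detour} gives
\[
  |\Chain(M_k)|\ge|W_k|^{1/3}\ge|W_k|/\Delta^{2/3}.
\]
If $k'\ge k+2$, then at least $\Delta$ matches of $W$ lie between $W_k$ and $W_{k'}$.
So every cell met by $W_{k'}$ is strictly later, in both sequences, than every cell met by $W_k$.
It follows that the union of the chains $\Chain(M_k)$ over odd $k$ is a chain, and so is the union over even $k$.
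One of the two has length at least $|W|/(2\Delta^{2/3})$.
This proves Theorem~\ref{thm:tradeoff}.

\section{Optimality among Local Rules -- Proof of Theorem~\ref{thm:local}}\label{sec:local}

Fix a deterministic local rule of density $D$.
We build both sequences from blocks that are permutations, and hide a long chain in cells whose two blocks have the same cyclic order.
Random rotations ensure that the positions of a single symbol reveal nothing about which cells these are.
We then choose the occurrences of each symbol so that the rule keeps no match in those cells.

Let $f=128D$.
For a small enough constant $c$, the assumption $D\le cn^{1/4}$ gives $n>24f^4$.
By Bertrand's postulate there is a prime $p$ with $\frac12(n/3f)^{1/3}\le p\le(n/3f)^{1/3}$.
Put $s=p^3$.
Then $p>f$ and $3fs\le n\le 24fs$.
The alphabet consists of $\F_p^3$ and a filler $\bot$ that never occurs in $x$.
The lengths will be $|x|=fs$ and $|y|=n-fs$.

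\para{The template.}
Choose $r\in[f]$ and $\tau\in\{0,1\}^f$ uniformly and independently.
For $l\in[f]$, let $\kappa(l)\in[f]$ be congruent to $l+r$ modulo $f$.
Using the permutations of Lemma~\ref{lem:perm}, let
\[
  x=X_1X_2\cdots X_f
  \qquad\text{and}\qquad
  \hat y=Y_1^0Y_1^1\,Y_2^0Y_2^1\cdots Y_f^0Y_f^1,
\]
where
\begin{itemize}
\item $X_k$ is a cyclic rotation of $\pi_k$;
\item $Y_l^{\tau_l}$ is a cyclic rotation of $\pi_0$;
\item $Y_l^{1-\tau_l}$, which we call a \emph{planted block}, is a cyclic rotation of $\pi_{\kappa(l)}$.
\end{itemize}
The $3f$ rotations are uniform and independent.
We call $(X_{\kappa(l)},Y_l^{1-\tau_l})$ a \emph{planted cell}.

For $\sigma\in\F_p^3$, let $V_\sigma\in[s]^{3f}$ list the offsets of $\sigma$ in the $3f$ blocks.
Conditioned on any values of $r$ and $\tau$, the vector $V_\sigma$ is uniform.
Hence $V_\sigma$, $r$ and $\tau$ are independent.

\para{Choosing the occurrences.}
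Each symbol $\sigma$ will receive a vector $\beta\in\{0,1\}^f$.
For each $l$, its occurrence in $Y_l^{\beta_l}$ is retained and its occurrence in $Y_l^{1-\beta_l}$ is overwritten by $\bot$.
The sequence $y$ is the result, padded at the end with $\bot$ to length $n-fs$.

The matches that the rule keeps for $\sigma$ depend only on $V_\sigma$ and $\beta$, and not on the vectors of other symbols.
We record them as a set $S(\beta)\subseteq[f]^2$, where $(k,l)$ stands for the match between the $k$th occurrence in $x$ and the $l$th occurrence in $y$.
The density bound gives $|S(\beta)|\le2Df$.
Let
\[
  T(\beta)=\{l\in[f]\mid(\kappa(l),l)\in S(\beta)\}.
\]
We say that $\beta$ is \emph{good} for $\sigma$ if it agrees with $\tau$ on $T(\beta)$ and differs from $\tau$ in more than $f/16$ coordinates.
The first condition says that no kept match of $\sigma$ lies in a planted cell.
The second says that $\sigma$ is retained in many planted blocks.

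\begin{claim}\label{clm:good}
Each symbol $\sigma\in\F_p^3$ has a good vector with probability at least $1/2$.
\end{claim}

\begin{proof}
Condition on $V_\sigma$.
The function $S$ is now fixed, while $r$ and $\tau$ remain uniform and independent.
Each pair $(k,l)$ satisfies $k=\kappa(l)$ for exactly one value of $r$.
So for every $\tau$, the average of $|T(\tau)|$ over $r$ is $|S(\tau)|/f\le2D=f/64$.
By Markov's inequality, $\Pr[|T(\tau)|>f/16]\le1/4$.

Now fix $r$ as well, which fixes the function $T$.
Let $U$ be the set of those $\tau$ that satisfy $|T(\tau)|\le f/16$ and for which no good vector exists.
It suffices to show that $|U|\le2^f/4$.
With $H$ denoting binary entropy, let
\[
  K=\sum_{i\le f/16}\binom fi\le2^{H(1/16)f}\le2^{0.34f}.
\]
Group the vectors $\tau\in U$ according to the set $T(\tau)$ and the restriction of $\tau$ to that set.
There are at most $K\cdot2^{f/16}$ groups.
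If $\tau$ and $\beta$ are in the same group, then $\beta$ agrees with $\tau$ on $T(\beta)$.
Since $\beta$ is not good when the hidden vector is $\tau$, the two differ in at most $f/16$ coordinates.
Each group therefore has at most $K$ members, and
$|U|\le K^2\,2^{f/16}\le2^{0.75f}\le2^f/4$.
\end{proof}

By Claim~\ref{clm:good} and linearity of expectation, there is a template in which at least $s/2$ symbols have a good vector.
Fix such a template.
Give each of these symbols a good vector, and give every other symbol the vector $\tau$.
Then no kept match lies in a planted cell.

\para{The kept chains are short.}
In a cell that is not planted, the two blocks of the template are rotations of $\pi_i$ and $\pi_j$ for some $i\ne j$.
A rotation of a permutation is a concatenation of two of its substrings.
By Observation~\ref{obs:grid} and Lemma~\ref{lem:perm}, a chain therefore has at most $3\cdot4p$ matches in such a cell.
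The padding contains no matches, so a chain meets fewer than $3f$ cells.
Thus every chain of kept matches has length at most $36fp=O(D^{2/3}n^{1/3})$.

\para{The LCS is long.}
The planted blocks retain at least $(s/2)(f/16)=fs/32$ occurrences in total.
In the template, the two blocks of a planted cell have the form $PQ$ and $QP$.
One of $P$ and $Q$ contains at least half of the occurrences retained in the planted block, and these form a chain in the cell.
Finally, $[f]$ splits into at most two intervals on each of which $\kappa$ is increasing.
Within one interval, the chains of the planted cells can be concatenated.
Hence $|\LCS(x,y)|\ge fs/128=\Omega(n)$.

The ratio of the rule is therefore $\Omega((n/D)^{2/3})$.
Algorithm~\ref{alg:tradeoff} gives the matching upper bound, and Theorem~\ref{thm:local} follows.

\begin{remark}\label{rem:random}
The following version of the folklore algorithm is a randomized local rule of density $1$.
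For each symbol, keep the diagonal.
In addition, match every occurrence on the side where the symbol is more frequent (say $x$ in case of a tie) to a uniformly random occurrence on the other side.
Let $F=|\BestMatch(x,y)|\ge1$.
Some diagonal is a chain of length $F$, and every match is kept with probability at least $1/F$.
So the longest kept chain has expected length at least $\max(F,|\LCS(x,y)|/F)\ge|\LCS(x,y)|^{1/2}$.
\end{remark}

\section{A Barrier for General Algorithms -- Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

\begin{definition}[$\eps$-Batch Closest Pair]\label{def:bcp}
The input consists of positive integers $q\ge2$, $d$ and $m$ with $q^d\le m^\eps$, and of $m$ pairs $(A_z,B_z)$ of nonempty subsets of $[q]^d$.
The number of points is $N=\sum_z(|A_z|+|B_z|)$.
The task is to distinguish between two cases.
\begin{itemize}
\item \emph{Far:} for every $z$, all $a\in A_z$ and $b\in B_z$ are at Hamming distance at least $(1-\eps)d$.
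\item \emph{Close:} for at least $m^{1-\eps}$ indices $z$, some $a\in A_z$ and $b\in B_z$ are at Hamming distance at most $\eps d$.
\end{itemize}
\end{definition}

A randomized algorithm can simply solve $O(m^\eps)$ sampled instances by brute force.
The only deterministic approach we know is to solve almost all of the instances.
For a fixed approximation factor, even the randomized near neighbor algorithms of~\cite{IM98,AR15} spend $k^{1+\Omega(1)}$ time on sets of $k$ points.

\para{Construction.}
Note that $\eps\le1/18$ and $N\le2mq^d\le2m^{1+\eps}$.
Choose a prime $p$ with $m^{1/(3d)}\le p\le2m^{1/(3d)}$.
Since $2^d\le q^d\le m^\eps$, we have
\[
  p>q,\qquad p^{3d}\ge m,\qquad p^d\le m^{1/3+\eps}.
\]
Identify the $m$ indices $z$ with distinct elements of $(\F_p^3)^d$, using their digits in base $p$.
These elements are our symbols.
A point $a\in[q]^d$ defines a lexicographic order $<_a$ on $(\F_p^3)^d$: two elements are compared at the first coordinate $e$ where they differ, according to the permutation $\pi_{a_e}$ of Lemma~\ref{lem:perm}.

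\begin{lemma}\label{lem:product}
Let $a,b\in[q]^d$ be at Hamming distance $h$.
\begin{enumerate}
\item A sequence that is increasing in both $<_a$ and $<_b$ has length at most $(4p)^h\,p^{3(d-h)}$.
\item The set $(\F_p^3)^d$ can be partitioned into $p^{3h}$ classes, on each of which $<_a$ and $<_b$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, use induction on $d$.
Along the sequence, the first coordinate is nondecreasing in both $\pi_{a_1}$ and $\pi_{b_1}$, so its distinct values form a common subsequence of these permutations.
There are at most $4p$ such values if $a_1\ne b_1$, and at most $p^3$ otherwise.
The elements that share a value are increasing in both orders on the remaining $d-1$ coordinates, where the induction hypothesis applies.

For the second part, classify the elements by their values on the $h$ coordinates where $a$ and $b$ differ.
Two elements of one class first differ at a coordinate $e$ with $a_e=b_e$, so both orders compare them in the same way.
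\end{proof}

For $a\in[q]^d$, let $X_a$ list the symbols $z$ with $a\in A_z$, in the order $<_a$.
For $b\in[q]^d$, let $Y_b$ list the symbols $z$ with $b\in B_z$, in the order $<_b$.
Let $x$ be the concatenation of all blocks $X_a$ and $y$ the concatenation of all blocks $Y_b$, in any fixed order.
Then $|x|+|y|=N$.
A comparison takes $O(d)=O(\log m)$ operations, so the two sequences can be built in $\Otild(N)$ time.

\para{The far case.}
If the cell $(X_a,Y_b)$ contains a match, then $a\in A_z$ and $b\in B_z$ for some $z$.
The distance between $a$ and $b$ is then $h\ge(1-\eps)d$.
By Lemma~\ref{lem:product}, a chain has at most
\[
  4^h\,p^{d+2(d-h)}\le4^d\,p^{(1+2\eps)d}\le m^{2\eps+(1+2\eps)(1/3+\eps)}\le m^{1/3+4\eps}
\]
matches in this cell.
By Observation~\ref{obs:grid}, a chain meets fewer than $2q^d\le2m^\eps$ cells.
Hence $|\LCS(x,y)|\le2m^{1/3+5\eps}$.

\para{The close case.}
There are at most $m^{2\eps}$ pairs of points.
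So one pair $(a,b)$ at distance $h\le\eps d$ satisfies $a\in A_z$ and $b\in B_z$ for at least $m^{1-3\eps}$ indices $z$.
All of these symbols occur in both $X_a$ and $Y_b$.
Lemma~\ref{lem:product} splits them into at most $p^{3\eps d}\le m^{\eps+3\eps^2}\le m^{2\eps}$ classes, each of which forms a common subsequence.
Hence $|\LCS(x,y)|\ge m^{1-5\eps}$.

\para{Distinguishing the cases.}
Run the assumed algorithm on $x$ and $y$.
In the close case its output has length
\[
  \Omega\bigl(m^{1-5\eps-(1+\eps)(2/3-\gamma)}\bigr)=\Omega\bigl(m^{1/3+\gamma-6\eps}\bigr)=\Omega\bigl(m^{1/3+6\eps}\bigr).
\]
In the far case its output has length at most $2m^{1/3+5\eps}$.
This separates the two cases once $m$ exceeds a constant.
Inputs with smaller $m$ have constant size and are solved directly.
This proves Theorem~\ref{thm:reduction}.

\appendix

\section{The Permutation Family (Proof of Lemma~\ref{lem:perm})}\label{app:perm}

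\begin{proof}
Identify $\F_p^3$ with the polynomials $g(\xi)=g_2\xi^2+g_1\xi+g_0$ over $\F_p$, and represent field elements by the integers $0,\dots,p-1$.
The triple $(g(i),g'(i),g_2)$ determines $g$.
Let $\pi_i$ list the polynomials in the lexicographic order of these triples.
A comparison then takes $O(1)$ arithmetic operations.

Consider a common subsequence of $\pi_i$ and $\pi_j$ with $i\ne j$.
Both $g(i)$ and $g(j)$ are nondecreasing along it, so it splits into at most $2p-1$ runs on which the pair $(g(i),g(j))$ is constant.
Two distinct polynomials in one run differ by $\mu(\xi-i)(\xi-j)$ for some $\mu\ne0$.
The derivative of this difference is $\mu(i-j)$ at $i$ and $-\mu(i-j)$ at $j$, and both values are nonzero.
Hence the integers $g'(i)$ and $g'(j)$ both strictly increase along the run, while their sum is constant modulo $p$.
The sum lies between $0$ and $2p-2$, so a run has at most two elements.
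The common subsequence therefore has length at most $2(2p-1)\le4p$.
\end{proof}

\end{document}
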